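\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenfunction expansions in mixed norms]{Mixed norm convergence of eigenfunction expansions\\ on arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectral partial sums of the Laplace--Beltrami operator on an arbitrary Riemannian manifold of dimension $d\geq2$ converge in the mixed norm space $L^p(L^2)$ of any strictly convex geodesic ball when $2d/(d+1)<p<2d/(d-1)$. This range is sharp on every manifold. No symmetry and no information on the spectrum are assumed. Separation of variables is replaced by a Christoffel--Darboux identity and a scale invariant reverse H\"older inequality for differential equations with a monotone operator-valued potential. Weighted vector-valued inequalities and spectral cluster estimates are also obtained.
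\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth Riemannian manifold without boundary, of dimension $d\geq2$. Let $L$ be a nonnegative self-adjoint extension of $-\Delta_M$ from $C_c^\infty(M)$. Thus $M$ may be compact, or complete, or an open subset of a manifold with, say, the Dirichlet condition. Consider the partial sums
$$S_\lambda=\one_{[0,\lambda^2]}(L),\qquad\lambda>0.$$
For compact $M$, the function $S_\lambda f$ is the eigenfunction expansion of $f$ truncated at the eigenvalue $\lambda^2$. We would like to know in which spaces $S_\lambda f$ converges to $f$. The spaces $L^p(M)$ with $p\neq2$ are ruled out by Fefferman's theorem on the ball multiplier \cite{Fefferman} and transplantation \cite{KST}. The classical substitutes are the mixed norm spaces, which measure the radial variable in $L^p$ and the angular variable in $L^2$.

Fix $o\in M$, let $(r,\omega)$ be geodesic polar coordinates at $o$, and put $B_R=\{r<R\}$. We call $B_R$ \emph{admissible} if $\exp_o$ is a diffeomorphism near the closed ball of radius $R$ and the geodesic spheres of radius $0<r\leq R$ have positive definite second fundamental form. Small balls are always admissible. On a Cartan--Hadamard manifold all balls are, and on a compact symmetric space of rank one so are all balls of radius less than half the diameter. For an admissible ball $B=B_R$, the space $L^p(L^2(B))$ is given by the norm
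$$\|f\|_{p,B}=\Bigg(\int_0^R\Big(\int_{\Sp}|f(r,\omega)|^2\,d\omega\Big)^{p/2}r^{d-1}\,dr\Bigg)^{1/p}.$$
Functions on $B$ are extended by zero to $M$. Our main theorem is the following.

\begin{thm}\label{main}
Let $B$ be an admissible ball in $M$ and let $1<p<\infty$. The inequality $\|S_\lambda f\|_{p,B}\leq C\|f\|_{p,B}$ holds for all $f\in L^p(L^2(B))$, with $C$ independent of $\lambda$, if and only if
\begin{equation}\label{range}
\frac{2d}{d+1}<p<\frac{2d}{d-1}.
\end{equation}
In this range, $S_\lambda f\to f$ in $L^p(L^2(B))$ as $\lambda\to\infty$.
\end{thm}

For $M=\R^d$ this is the theorem of C\'ordoba \cite{Cordoba} and Mockenhaupt \cite{Mockenhaupt}, which extends Herz's result for radial functions \cite{Herz}. Radial weights were studied further in \cite{CaRS}, and Fourier--Bessel series in \cite{BC}, see also \cite{Acosta}. Ciaurri, Roncal and Stinga brought these spaces to the compact symmetric spaces of rank one, where they treated fractional integrals \cite{CRS1} and Riesz transforms \cite{CRS2}. All these works separate variables and then estimate Bessel or Jacobi expansions uniformly in a parameter. On a general manifold the variables do not separate and the eigenfunctions are unknown. As far as we know, no theorem of this kind was available for a general metric. Theorem \ref{main} shows that symmetry is unnecessary, and that the Euclidean range is the correct one on every manifold.

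The sufficiency of \eqref{range} is a case of a weighted vector-valued inequality.

\begin{thm}\label{weighted}
Let $B$ be admissible, $4/3<p<4$ and $|\gamma+d/p-d/2|<1/2$. There is a constant $C$ such that, for all $\lambda_j>0$ and all functions $f_j$ on $B$,
$$\Big\|r^\gamma\Big(\sum_j|S_{\lambda_j}f_j|^2\Big)^{1/2}\Big\|_{p,B}\leq C\Big\|r^\gamma\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{p,B}.$$
\end{thm}

Away from the ball, square integrability is all that is needed.

\begin{thm}\label{local}
Let $B_{R_1}$ be admissible, $R<R_1$ and $2\leq p<2d/(d-1)$. Then, uniformly in $\lambda>0$,
\begin{align}
\|S_\lambda f\|_{p,B_R}&\leq C\big(\|f\|_{p,B_{R_1}}+\|f\|_{L^2(M)}\big),\label{loc1}\\
\|(S_{\lambda+1}-S_\lambda)f\|_{p,B_R}&\leq C\|f\|_{L^2(M)}.\label{loc2}
\end{align}
If the right side of \eqref{loc1} is finite, then $S_\lambda f\to f$ in $L^p(L^2(B_R))$.
\end{thm}

Estimate \eqref{loc2} is a counterpart on manifolds of Vega's mixed norm restriction theorem \cite{Vega}. We point out two limits of these results. They do not reach beyond the radius where the spheres cease to be convex, and they do not address almost everywhere convergence.

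The proof starts, as Pollard's did for Jacobi series \cite{Pollard}, from a Christoffel--Darboux formula. For a smooth function $\phi$, the kernel of $S_\lambda$ is the kernel of $[\phi,S_\lambda]$ divided by $\phi(x)-\phi(y)$. The commutator is concentrated near the frequency $\lambda$, however the spectrum is distributed, so its range consists of approximate solutions of the Helmholtz equation. We regard that equation as an ordinary differential equation in the radial variable with an operator-valued potential. Convexity of the spheres makes the potential monotone, and monotonicity gives a sharp reverse H\"older inequality on every interval. A real variable theorem of Shen \cite{Shen} then converts this into $L^p$ bounds for $p<4$ on each annulus. The range \eqref{range} appears when the annuli are summed.

In Section \ref{S2} we deduce Theorems \ref{main}--\ref{local} from three estimates on annuli, Theorems \ref{diag}, \ref{off} and \ref{cluster}. Section \ref{S3} gives the extrapolation theorem and uses it to reduce the vector-valued estimates to bounds for commutators and approximate solutions. These bounds are proved in Section \ref{S4}.

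\section{The partial sums on $M$}\label{S2}

Admissibility is an open condition on the radius. We therefore fix admissible balls $B=B_R$ and $B_{R_1}$ with $R<R_1$, and a number $\kappa\in(1,2]$ with $\kappa^5R\leq R_1$. Constants implicit in $\lesssim$ may depend on these data and on the exponents, but never on $\lambda$ or on the scales $\rho,\tau$ below. Unlabelled norms are $L^2$ norms, or operator norms on $L^2$. We write $\|f\|_{p,\Omega}$ for the mixed norm of $\one_\Omega f$.

\subsection{Preliminaries on polar coordinates}

Put $\rho_k=\kappa^{-k}R$ and
$$A_k=\{\rho_{k+1}<r\leq\rho_k\},\quad k\geq0,\qquad\Omega_\rho^n=\{\kappa^{-n}\rho<r<\kappa^n\rho\},\quad0<\rho\leq R.$$
The metric is $dr^2+g_r$. By admissibility and the behavior of $g_r$ at $r=0$, there is $\beta>0$ with
\begin{equation}\label{convex}
r\,\partial_rg_r\geq2\beta g_r,\qquad0<r\leq R_1.
\end{equation}
Throughout, $h=1/\lambda$. For $h\leq\tau\leq R$ we set
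$$Q_\tau=\tau h(L-\lambda^2),\qquad\jp{Q_\tau}=1+|Q_\tau|.$$
Then $S_\lambda=\one_{(-\infty,0]}(Q_\tau)$ and $1+h^2L\leq2\jp{Q_\tau}$.

Functions in the domain of $L^n$ belong to $H^{2n}_{\rm loc}$, and compactly supported $H^{2n}$ functions belong to that domain. Interior elliptic estimates give, for $h\leq R$,
\begin{gather}
\|(h\nabla)^nu\|_{L^2(B_{R_1})}\lesssim\|(1+h^2L)^nu\|,\label{ell1}\\
\sup_{B_h}|u|^2\lesssim h^{-d}\sum_{n\leq d}\|(h^2L)^nu\|^2_{L^2(B_{\kappa h})}.\label{ell2}
\end{gather}
They also show that $S_\lambda$ has a smooth kernel and that, for all $\lambda>0$,
\begin{equation}\label{ell3}
\sup_{B_{R_1}}|S_\lambda u|\lesssim(1+\lambda)^{d/2}\|u\|,\qquad\sup_{x,y\in B_{R_1}}|S_\lambda(x,y)|\lesssim(1+\lambda)^d.
\end{equation}

We shall pass from $L^2$ to $L^p$ by the following remark. If $2\leq p<4$ and
$$\int_{\{r\in E\}}|u|^2\,dV\leq(|E|/\rho_k)^{1/2}N^2\quad\hbox{for all measurable }E\subset[\rho_{k+1},\rho_k],$$
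then
\begin{equation}\label{weak}
\|u\|_{p,A_k}\lesssim\rho_k^{d/p-d/2}N.
\end{equation}
Indeed, the set of $r\in[\rho_{k+1},\rho_k]$ where $\int|u(r,\omega)|^2\,d\omega>t$ has measure $\lesssim\rho_k(N^2\rho_k^{-d}/t)^2$.

\subsection{The operator on an annulus}\label{normal}

Let $h\leq\rho\leq R$. Multiplying the metric by $\rho^{-2}$ replaces $\rho$ by $1$, $h$ by $h/\rho\leq1$, and $Q_\rho$ by $Q=h^{-1}(h^2L-1)$. On $\Omega_1^4$ the rescaled metrics are uniformly elliptic, are bounded in $C^\infty$ and satisfy \eqref{convex}. We use this normalization in the present subsection.

Put $w=r^\beta$ and $s=\int_1^rt^{-\beta}\,dt$. Let $J$ be the closed $s$-interval corresponding to $\Omega_1^4$. Write $dV=\Theta\,ds\,d\omega$ and $\K=L^2(\Sp)$. Let $V(s)$ be the differential operator on $\Sp$ with quadratic form
$$\jp{V(s)v,v}=w^2\int_{\Sp}\big(h^2|dv|^2_{g_r}-|v|^2\big)\,d\omega.$$
By \eqref{convex} we have $r\partial_r(w^2g_r^{-1})\leq0$, while $r\partial_rw^2=2\beta w^2$. Hence, in the sense of forms,
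\begin{equation}\label{mono}
V'(s)\leq-c<0,\qquad s\in J.
\end{equation}
With $D_s=-i\partial_s$, define
$$\PP=h^{-1}\big(h^2D_s^2+V(s)\big).$$
Conjugation by $\Theta^{1/2}$ and by $w$ removes the first order terms of the Laplacian. Precisely, there is a uniformly bounded function $q$ such that, for $u$ supported in $\Omega_1^3$,
\begin{equation}\label{conj}
\PP U=w\Theta^{1/2}Qu-hqU,\qquad U=w^{-1}\Theta^{1/2}u.
\end{equation}
We view $U$ as a $\K$-valued function on $\R$ which vanishes outside $J$.

\subsection{The range of convergence}

For a finite sequence $f=(f_j)$ write $|f|=(\sum_j|f_j|^2)^{1/2}$ and $\bS f=(S_{\lambda_j}f_j)$. Norms of $f$ are those of $|f|$.

\begin{proof}[Proof of Theorem \ref{weighted}]
The operators $S_\lambda$ are self-adjoint, and the hypotheses are invariant under $(p,\gamma)\mapsto(p',-\gamma)$. So we may assume $2\leq p<4$. Put
$$\sigma=\gamma+d/p-d/2,\qquad a_l=\rho_l^\gamma\|f\|_{p,A_l}.$$
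H\"older's inequality gives $\|\one_{A_l}f\|\lesssim\rho_l^{-\sigma}a_l$. Apply Theorem \ref{diag} to $\one_{A_l}f$ when $|k-l|\leq1$, and Theorem \ref{off} otherwise. We get
$$\rho_k^\gamma\|\bS f\|_{p,A_k}\lesssim\sum_l\kappa^{-|k-l|/2}\kappa^{-\sigma(k-l)}a_l.$$
Since $|\sigma|<1/2$, Young's inequality in $\ell^p$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{range} says that $|d/p-d/2|<1/2$, and it implies $4/3<p<4$. So the uniform bound is Theorem \ref{weighted} with $\gamma=0$. If $f\in C_c^\infty(M)$, then $\|L^n(f-S_\lambda f)\|\to0$ for all $n$, and hence $S_\lambda f\to f$ uniformly on $B$. Convergence in general follows by density.

For the converse we use the scaling argument of \cite{KST}. By duality it suffices to exclude $p\leq2d/(d+1)$. For $f\in C_c^\infty(\R^d)$ let $f_\lambda=f(\lambda\exp_o^{-1}(\cdot))$. Let $z\notin\R$. If $f=(-\Delta_{\R^d}-z)u$ with $u\in C_c^\infty(\R^d)$, then $\lambda^{d/2}\|(\lambda^{-2}L-z)u_\lambda-f_\lambda\|\to0$. Such $f$ are dense in $L^2(\R^d)$. Therefore
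$$\lambda^d\jp{(\lambda^{-2}L-z)^{-1}f_\lambda,g_\lambda}\longrightarrow\jp{(-\Delta_{\R^d}-z)^{-1}f,g},\qquad f,g\in C_c^\infty(\R^d).$$
Thus the corresponding spectral measures converge weakly. The limit has no atoms, so $\lambda^d\jp{S_\lambda f_\lambda,g_\lambda}\to\jp{Sf,g}$, where $S$ is the ball multiplier.

A uniform bound for $S_\lambda$ would now make $S$ bounded on $L^p(L^2(\R^d))$. Take a radial Schwartz function $f$ with $\widehat f=1$ on the unit ball. Then $Sf=c|x|^{-d/2}J_{d/2}(|x|)$, which belongs to $L^p$ only if $p>2d/(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{ell3} we may assume $h\leq R$. Let $Q=Q_R$ and $N=d+1$. Theorem \ref{cluster} and \eqref{weak} give
$$\|u\|_{p,A_k}\lesssim\rho_k^{d/p-d/2+1/2}\|\jp{Q}^Nu\|.$$
The exponent is positive, so $\|u\|_{p,B}\lesssim\|\jp{Q}^Nu\|$. This proves \eqref{loc2}, because $Q$ is uniformly bounded on the range of $S_{\lambda+1}-S_\lambda$.

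For \eqref{loc1}, Theorem \ref{main} in the ball $B_{R_1}$ handles $\one_{B_{R_1}}f$. Suppose then that $f$ vanishes on $B_{R_1}$, and take $\phi\in C_c^\infty(B_{R_1})$ equal to $1$ on $B$. On $B$ we have $S_\lambda f=[\phi,S_\lambda]f$, and $\|\jp{Q}^N[\phi,S_\lambda]f\|\lesssim\|f\|$ by Theorem \ref{comm}. This gives \eqref{loc1}. Convergence follows again from the density of $C_c^\infty(M)$.
\end{proof}

\section{The extrapolation theorem and the vector-valued estimates}\label{S3}

Let $\M$ be the uncentered Hardy--Littlewood maximal operator on $\R$. The next result is a Hilbert space version of a theorem of Shen \cite{Shen}. We include its short proof.

\begin{thm}[Extrapolation theorem]\label{extra}
Let $\mathcal H$ be a Hilbert space and $T$ a bounded linear operator on $L^2(\R;\mathcal H)$. Assume that for every interval $I$, every measurable $E\subset I$ and every $f$ vanishing on $4I$,
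\begin{equation}\label{hyp}
\int_E|Tf|^2\leq C_0\Big(\frac{|E|}{|I|}\Big)^{1/2}\Big(\int_{2I}|Tf|^2+|I|\inf_I\M(|f|^2)\Big).
\end{equation}
Then $T$ is bounded on $L^p(\R;\mathcal H)$ for $2\leq p<4$, with a bound depending only on $p$, $C_0$ and $\|T\|$.
\end{thm}

\begin{proof}
Let $2<p<4$, $f\in L^2\cap L^p$, $F=|f|^2$ and $G=|Tf|^2$. Fix $K>1$ and $0<\delta<1$. Let $I$ be a component of $\{\M G>t\}$ containing a point where $\M F\leq\delta t$. The endpoints of $I$ are not in $\{\M G>t\}$. Hence $\int_{2I}G\leq2t|I|$, and $\M G=\M(\one_IG)$ on $I$.

Put $G_1=|T(\one_{4I}f)|^2$ and $G_2=|T(f-\one_{4I}f)|^2$. Then $\int G_1\lesssim\delta t|I|$, and so $\int_{2I}G_2\lesssim t|I|$. By \eqref{hyp}, $\|\one_IG_2\|_{L^{2,\infty}}\lesssim t|I|^{1/2}$. The operator $\M$ is of weak type $(1,1)$ and is bounded on $L^{2,\infty}$. Summing over the components, we find
$$|\{\M G>Kt,\ \M F\leq\delta t\}|\leq C(\delta/K+K^{-2})\,|\{\M G>t\}|.$$
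As $p/2<2$, we can choose $K$ and then $\delta$ so that $CK^{p/2}(\delta/K+K^{-2})\leq1/2$. Integrate against $t^{p/2-1}\,dt$ over $(0,t_0)$. The integrals are finite because $G\in L^1$. Absorbing and letting $t_0\to\infty$ gives $\|\M G\|_{p/2}\lesssim\|\M F\|_{p/2}\lesssim\|f\|_p^2$.
\end{proof}

\begin{thm}[Vector-valued estimate on one annulus]\label{diag}
Let $2\leq p<4$, $0<\rho\leq R$ and $\Omega=\Omega_\rho^2$. If $f$ is supported in $\Omega$, then $\|\bS f\|_{p,\Omega}\lesssim\|f\|_{p,\Omega}$.
\end{thm}

\begin{thm}[Vector-valued estimate for separated annuli]\label{off}
Let $2\leq p<4$ and $|k-l|\geq2$. If $f$ is supported in $A_l$, then
$$\|\bS f\|_{p,A_k}\lesssim\rho_k^{d/p-d/2}\kappa^{-|k-l|/2}\|f\|.$$
\end{thm}

Both rest on the following three results, which are proved in Section \ref{S4}.

\begin{thm}[Localization of the commutator]\label{comm}
Let $h\leq\tau\leq R$, and let $\phi\in C_c^\infty(B_{R_1})$ be real with $|\nabla^n\phi|\leq C_n\tau^{-n}$ for all $n$. Then, for each integer $N\geq0$,
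$$\|\jp{Q_\tau}^N\phi\jp{Q_\tau}^{-N}\|\lesssim1,\qquad\|\jp{Q_\tau}^N[\phi,S_\lambda]\jp{Q_\tau}^N\|\lesssim1.$$
\end{thm}

\begin{thm}[Reverse H\"older inequality]\label{RH}
In the setting of Subsection \ref{normal}, let $U\in H^2(J\times\Sp)$ vanish near the ends of $J$. For every interval $I\subset\R$ with $|I|\leq8|J|$ and every measurable $E\subset I$,
$$\int_E\|U\|_\K^2\,ds\lesssim\Big(\frac{|E|}{|I|}\Big)^{1/2}\int_{2I}\big(\|U\|_\K^2+|I|\,\|\PP U\|_\K^2\big)\,ds.$$
\end{thm}

Taking $I=J$ and using \eqref{conj}, we see in particular that
\begin{equation}\label{quarter}
\|\one_{\{s\in E\}}u\|\lesssim|E|^{1/4}\|\jp{Q}u\|\qquad\hbox{for }u\in H^2\hbox{ supported in }\Omega_1^3.
\end{equation}

\begin{thm}[Non-concentration on thin shells]\label{cluster}
Let $h\leq\tau\leq R$, $0<\rho\leq\tau$, and let $E\subset[\rho/\kappa,\rho]$ be measurable. Then
$$\int_{\{r\in E\}}|u|^2\,dV\lesssim\Big(\frac{|E|}{\rho}\Big)^{1/2}\frac{\rho}{\tau}\,\|\jp{Q_\tau}^{d+1}u\|^2.$$
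\end{thm}

\begin{proof}[Proof of Theorem \ref{diag}]
If $\lambda_j\rho<1$, then \eqref{ell3} gives $\sup_\Omega|S_{\lambda_j}f_j|^2\lesssim\rho^{-d}\|f_j\|^2$. These indices are handled by summation and H\"older's inequality. So we assume $\lambda_j\rho\geq1$ for all $j$, and we rescale as in Subsection \ref{normal}.

Choose radial functions $\chi\in C_c^\infty(\Omega_1^3)$ with $\chi=1$ on $\Omega_1^2$, and $\phi\in C_c^\infty(\Omega_1^4)$ with $\phi=s$ on $\Omega_1^3$. Define $\Phi:L^2(M)\to L^2(\R;\K)$ by $\Phi u=w^{-1}\Theta^{1/2}\chi u$, and put
$$T=\Phi S_\lambda\Phi^*,\qquad\Gamma=[s,T]=\Phi[\phi,S_\lambda]\Phi^*.$$
On $\Omega_1^2$, both $\Phi$ and $\Phi^*$ multiply by functions bounded above and below. It therefore suffices to verify \eqref{hyp} for the direct sum of the operators $T$ with $\lambda=\lambda_j$.

\noindent\textbf{Estimates for $\Gamma$.}
Apply \eqref{quarter} to $\chi u$ and to $Q(\chi u)$. By \eqref{conj} and the first bound in Theorem \ref{comm},
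$$\|\one_E\Phi u\|+\|\one_E\PP\Phi u\|\lesssim|E|^{1/4}\|\jp{Q}^2u\|.$$
By duality, $\|\jp{Q}^{-2}\Phi^*\one_{E'}\|\lesssim|E'|^{1/4}$. The second bound in Theorem \ref{comm} now gives
\begin{equation}\label{G1}
\|\one_E\,\PP\Gamma\,\one_{E'}\|\lesssim|E|^{1/4}|E'|^{1/4}.
\end{equation}
If $I$ is an interval with center $c$, then $\Gamma=[s-c,T]$, so $\|\one_{2I}\Gamma\one_I\|\lesssim|I|$. Insert this and \eqref{G1} in Theorem \ref{RH}. The two terms on the right have the same size, and we obtain
\begin{equation}\label{G2}
\|\one_E\,\Gamma\,\one_I\|\lesssim|E|^{1/4}|I|^{3/4},\qquad E\subset I,\quad|I|\leq8|J|.
\end{equation}
Theorem \ref{RH}, \eqref{G1} and \eqref{G2} are $L^2$ inequalities, uniform in $\lambda$, so they pass to direct sums. From now on $T$, $\Gamma$ and $\PP$ denote the direct sums over $j$.

\noindent\textbf{Proof of \eqref{hyp}.}
Let $I$ have center $c$ and length $\ell$, let $f$ vanish on $4I$, and put $m^2=\inf_I\M(|f|^2)$. Since $T=\one_JT\one_J$, we may assume that $f$ is supported in $J$, that $I$ meets $J$, and that $\ell\leq|J|$.

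For $\nu\geq1$, let $f^\nu$ be the restriction of $f$ to $2^\nu\ell\leq|s-c|<2^{\nu+1}\ell$. It is supported in $2^{\nu+2}I$, and $\|f^\nu\|\lesssim(2^\nu\ell)^{1/2}m$. It vanishes unless $2^{\nu+2}\ell\leq8|J|$.

Set $g_n=(s-c)^{-n}f$. The definition of $\Gamma$ gives $Tg_n=-\Gamma g_{n+1}+(s-c)Tg_{n+1}$. Moreover, $\|(s-c)^nTg_n\|_{L^2(2I)}\lesssim2^{-n}\|f\|$. Hence, on $2I$,
$$Tf=-\Gamma g_1-Z,\qquad Z=\sum_{n\geq1}(s-c)^n\Gamma g_{n+1}.$$
For $E\subset2I$, estimate \eqref{G2} on the intervals $2^{\nu+2}I$ yields
\begin{equation}\label{Z}
\|\one_EZ\|\lesssim\sum_{n,\nu\geq1}\ell^n|E|^{1/4}(2^\nu\ell)^{\frac34-n-1+\frac12}m\lesssim|E|^{1/4}\ell^{1/4}m.
\end{equation}
In particular, $\|\one_{2I}\Gamma g_1\|\lesssim\|\one_{2I}Tf\|+\ell^{1/2}m$. Also, by \eqref{G1},
$$\|\one_{2I}\PP\Gamma g_1\|\lesssim\ell^{1/4}\sum_{\nu\geq1}(2^\nu\ell)^{\frac14-1+\frac12}m\lesssim m.$$
Theorem \ref{RH}, applied to $\Gamma g_1$, now shows that for $E\subset I$
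$$\int_E|\Gamma g_1|^2\lesssim(|E|/\ell)^{1/2}\Big(\int_{2I}|Tf|^2+\ell m^2\Big).$$
Together with \eqref{Z}, this is \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{off}]
By \eqref{weak} and summation in $j$, it is enough to prove, for a single $\lambda$ and $E\subset[\rho_{k+1},\rho_k]$, that
\begin{equation}\label{offE}
\|\one_{\{r\in E\}}S_\lambda\one_{A_l}\|^2\lesssim(|E|/\rho_k)^{1/2}\kappa^{-|k-l|}.
\end{equation}
Let $n=\min(k,l)$ and $\tau=\rho_n$, so that $\rho_k\rho_l/\tau^2=\kappa^{-|k-l|}$. If $\lambda\tau<1$, the kernel is $O(\tau^{-d})$ by \eqref{ell3}. The left side of \eqref{offE} is then $\lesssim(|E|/\rho_k)(\rho_k\rho_l/\tau^2)^d$, which suffices.

If $\lambda\tau\geq1$, take $\phi$ as in Theorem \ref{comm}, equal to $1$ on $B_{\rho_{n+2}}$ and supported in $B_{\rho_{n+1}}$. Then
$$\one_{A_k}S_\lambda\one_{A_l}=\pm\one_{A_k}[\phi,S_\lambda]\one_{A_l}=\one_{A_k}\jp{Q_\tau}^{-d-1}X\jp{Q_\tau}^{-d-1}\one_{A_l},\qquad\|X\|\lesssim1.$$
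By Theorem \ref{cluster} and duality,
$$\|\one_{\{r\in E\}}\jp{Q_\tau}^{-d-1}\|^2\lesssim(|E|/\rho_k)^{1/2}\rho_k/\tau,\qquad\|\jp{Q_\tau}^{-d-1}\one_{A_l}\|^2\lesssim\rho_l/\tau.$$
Multiplying these bounds gives \eqref{offE}.
\end{proof}

\section{Commutator and quasimode estimates}\label{S4}

\subsection{Estimates for the commutator}

Dimakis \cite{Dimakis} uses the same combination of iterated commutators and Sylvester equations to obtain off-diagonal bounds for spectral projector kernels.

\begin{proof}[Proof of Theorem \ref{comm}]
Write $Q=Q_\tau$, $S=S_\lambda$ and $\ad(X)=[Q,X]$. We have $\ad(\phi)=-\tau h(2\nabla\phi\cdot\nabla+\Delta_M\phi)$. By induction, in normal coordinates,
$$\ad^n(\phi)=\sum_{|\alpha|\leq n}b_\alpha(h\partial)^\alpha,$$
where the $b_\alpha$ are supported in $B_{R_1}$ and $|\nabla^mb_\alpha|\lesssim\tau^{-m}$. Thus \eqref{ell1} gives
$$\|\ad^n(\phi)\jp{Q}^{-n}\|\lesssim1,\qquad\|\ad^n(\phi)S\|\lesssim1.$$
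The first assertion follows from $Q^N\phi=\sum_n\binom Nn\ad^n(\phi)Q^{N-n}$.

For the second, note that $[\phi,S]=X-X^*$, where $X=(1-S)\phi S$. Let $P_j$ be the spectral projection onto $2^j\leq\jp{Q}<2^{j+1}$, and put $X_{jk}=P_jXP_k$. Let $Q_+$ be the restriction of $Q$ to the range of $P_j(1-S)$, and $Q_-$ that of $-Q$ to the range of $SP_k$. These operators are bounded, and $Q_+\geq2^j-1$, $Q_-\geq2^k-1$.

With $\mathcal TY=Q_+Y+YQ_-$ we have $\mathcal T^nX_{jk}=P_j(1-S)\ad^n(\phi)SP_k$, whose norm is $\lesssim1$. If $j+k>0$, then $\mathcal T$ has the inverse
$$Y\longmapsto\int_0^\infty e^{-tQ_+}Ye^{-tQ_-}\,dt,$$
of norm at most $(2^j+2^k-2)^{-1}$. Hence $\|X_{jk}\|\lesssim(2^j+2^k)^{-n}$ for all $j,k\geq0$. Take $n=2N+1$, multiply by $2^{(j+k)N}$ and sum.
\end{proof}

\subsection{The reverse H\"older inequality}

The core of the argument is the following lemma. Its model is the Airy equation, whose solutions near the turning point show that the exponent $1/2$ cannot be increased. Flux estimates and decompositions according to the normal momentum are familiar from restriction bounds for eigenfunctions, see \cite{Tacy,Galkowski}. Here we need a local form which is uniform in all parameters and does not require the values of the potential to commute.

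\begin{lem}\label{ode}
Let $W$ be a $C^{1,1}$ function on $\R$ whose values are Hermitian operators on a finite dimensional Hilbert space. Assume that $W'\leq-c<0$ and $\|W'\|,\|W''\|\leq C_0$. Let $\e>0$ and $H=\e^2D^2+W$. If $u\in H^2_{\rm loc}$ and $Hu=\e f$, then
$$\int_E|u|^2\leq C|E|^{1/2}\int_{-1}^1(|u|^2+|f|^2),\qquad E\subset[-\tfrac12,\tfrac12].$$
The constant $C$ depends only on $c$ and $C_0$.
\end{lem}

\begin{proof}
Normalize the integral on the right to be $1$. Let $v=\zeta u$, where $\zeta\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$, and put $Y=\e D$. Then
$$Hv=\e G,\qquad G=f_0+\e f_1+Yf_2,$$
with $f_0=\zeta f$, $f_1=-(D^2\zeta)u$ and $f_2=2(D\zeta)u$. The functions $v,f_0,f_1,f_2$ all have norm $\lesssim1$.

Let $m\in C_c^\infty(\R)$, and write $m(\xi)=\int\widehat m(t)e^{it\xi}\,dt$. The operator $e^{itY}$ is translation by $\e t$, so Taylor's formula gives
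\begin{equation}\label{taylor}
\begin{aligned}
\|[m(Y),W]+i\e W'm'(Y)\|&\lesssim\e^2\int t^2|\widehat m(t)|\,dt,\\
\|[m(Y),W']\|&\lesssim\e\int|t\,\widehat m(t)|\,dt.
\end{aligned}
\end{equation}
Since $m(Y)v$ is a Schwartz function, the linear growth of $W$ causes no difficulty below.

\noindent\textbf{Mass at small momentum.}
We claim that
\begin{equation}\label{mass}
\|\one_{\{|Y|\leq\theta\}}v\|^2\lesssim\theta,\qquad\theta\geq\e^{1/2}.
\end{equation}
We may assume $\theta\leq1$, and so $\e\leq1$. Take a real $k\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $k_\theta=k(\cdot/\theta)$. The function $\theta^{-1}k_\theta^2-k^2$ has integral zero. It is therefore the derivative of a function $g$ supported in $[-2,2]$, with $|g|\lesssim1$ and $\int t^2|\widehat g|\lesssim\theta^{-2}$. Now
$$\jp{[g(Y),W]v,v}=\jp{[g(Y),H]v,v}=2i\e\operatorname{Im}\jp{g(Y)G,v}=O(\e).$$
By \eqref{taylor}, $|\jp{W'g'(Y)v,v}|\lesssim1+\e\theta^{-2}\lesssim1$. The term $k^2$ in $g'$ contributes $O(1)$. Commuting one factor $k_\theta(Y)$ with $W'$ costs $O(\e\theta^{-2})$. Hence
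$$\theta^{-1}|\jp{W'k_\theta(Y)v,k_\theta(Y)v}|\lesssim1,$$
and $W'\leq-c$ gives \eqref{mass}.

\noindent\textbf{Pointwise bound at dyadic momentum.}
Fix a real $\eta\in C_c^\infty(\R)$ supported in $[\frac12,2]$. For $\theta>0$ let $v_\theta=\eta(\pm Y/\theta)v$ and $\Pi_\theta=\one_{\{\theta/2\leq|Y|\leq2\theta\}}$. We claim that
\begin{equation}\label{flux}
\|v_\theta\|_\infty^2\lesssim\theta^{-1}\|\Pi_\theta v\|\big(\|\Pi_\theta G\|+\theta^{-1}\|\Pi_\theta v\|+\e\theta^{-2}\big).
\end{equation}
Consider the plus sign, the other case being symmetric. For $t\geq0$ put
$$m_t(\xi)=\eta(\xi/\theta)e^{-t\xi/\theta},\qquad z_t=m_t(Y)v,\qquad j_t(x)=\operatorname{Re}\jp{Yz_t(x),z_t(x)}.$$
Then $\partial_t|z_t(x)|^2=-2\theta^{-1}j_t(x)$, and therefore
$$|v_\theta(x)|^2=\frac2\theta\int_0^\infty j_t(x)\,dt.$$
Because $W$ is Hermitian, $\partial_xj_t=-\e^{-1}\operatorname{Im}\jp{Hz_t(x),z_t(x)}$. Thus $|j_t(x)|\leq\e^{-1}\|Hz_t\|\,\|z_t\|$. Here $\|z_t\|\lesssim\|\Pi_\theta v\|$ and $Hz_t=\e m_t(Y)G-[m_t(Y),W]v$. The function $m_t(\theta\,\cdot)$ and each of its derivatives are $O(e^{-t/4})$. So \eqref{taylor} gives
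$$\e^{-1}\|Hz_t\|\lesssim e^{-t/4}\big(\|\Pi_\theta G\|+\theta^{-1}\|\Pi_\theta v\|+\e\theta^{-2}\big).$$
Integration in $t$ proves \eqref{flux}.

\noindent\textbf{Summation.}
Let $\theta_1=\max(\e^{1/2},\e)$. By a smooth dyadic partition of unity, write $v=v_{\rm low}+\sum v_\theta$. The sum runs over both signs and $\theta=2^n\theta_1$, $n\geq1$, and $v_{\rm low}$ has $Y$-spectrum in $[-2\theta_1,2\theta_1]$.

Bernstein's inequality gives $\|v_{\rm low}\|_\infty^2\lesssim(\theta_1/\e)\|v_{\rm low}\|^2$. This is $\lesssim1$, trivially if $\e\geq1$ and by \eqref{mass} if $\e\leq1$.

If $\theta\leq1$, then $\e\leq\theta^2$ and $\|\Pi_\theta G\|\lesssim1$. By \eqref{mass} and \eqref{flux}, $\|v_\theta\|^2\lesssim\theta$ and $\|v_\theta\|_\infty^2\lesssim\theta^{-1}$. Consequently
$$\sum_{\theta\leq1}\|v_\theta\|_{L^2(E)}\lesssim\sum_\theta\min\big(\theta^{1/2},|E|^{1/2}\theta^{-1/2}\big)\lesssim|E|^{1/4}.$$

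If $\theta>1$, then \eqref{flux} gives $\|v_\theta\|_\infty^2\lesssim(1+\e)/\theta+\|\Pi_\theta v\|\,\|\Pi_\theta f_2\|$. As $\theta\geq\max(1,\e)$, the sum of these quantities is $\lesssim1$. The Littlewood--Paley inequality for Hilbert space valued functions and the Cauchy--Schwarz inequality now yield
$$\Big\|\sum_{\theta>1}v_\theta\Big\|_4^2\lesssim\sum_{\theta>1}\|v_\theta\|_4^2\leq\sum_{\theta>1}\|v_\theta\|_2\|v_\theta\|_\infty\lesssim1.$$
So each of the three parts has $L^2(E)$ norm $\lesssim|E|^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RH}]
Let $\Lambda=-h^2\Delta_{\Sp}$. By uniform ellipticity, there is a constant $K$ such that $\jp{V(s)v,v}\geq\|v\|_\K^2$ whenever the $\Lambda$-spectrum of $v$ lies in $[K,\infty)$. Take $\psi\in C_c^\infty(-1,2K)$ equal to $1$ on $[0,K]$.

The operator $\psi(\Lambda)$ is a semiclassical pseudodifferential operator of order $-\infty$ on $\Sp$ \cite[Chapter 14]{Zworski}, and $V(s)$ is a semiclassical differential operator with uniformly smooth coefficients. Hence $\|[V(s),\psi(\Lambda)]\|\lesssim h$. Put $U_0=\psi(\Lambda)U$ and $U_1=U-U_0$. For almost every $s$,
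$$\|U_i(s)\|_\K+\|\PP U_i(s)\|_\K\lesssim\|U(s)\|_\K+\|\PP U(s)\|_\K,\qquad i=0,1.$$
Since $\ell=|I|\lesssim1$, it suffices to prove the theorem for $U_0$ and $U_1$ separately.

\noindent\textbf{Estimate for $U_1$.}
Take a real $\zeta\in C_c^\infty(2I)$ with $|\zeta|\leq1$, $\zeta=1$ on $I$ and $|\zeta'|\lesssim\ell^{-1}$. Pairing $h\PP U_1$ with $\zeta^2U_1$ gives
$$h^2\|(\zeta U_1)'\|^2+\|\zeta U_1\|^2\leq h^2\|\zeta'U_1\|^2+h\|\zeta\PP U_1\|\,\|\zeta U_1\|.$$
Thus $\|(\zeta U_1)'\|^2\leq\|\zeta'U_1\|^2+\|\zeta\PP U_1\|^2$. It follows that
$$\sup_I\|U_1\|_\K^2\lesssim\ell^{-1}\int_{2I}\big(\|U_1\|_\K^2+\ell^2\|\PP U_1\|_\K^2\big)\,ds,$$
which is stronger than the required bound.

\noindent\textbf{Estimate for $U_0$.}
This function takes values in the range of $\Pi=\one_{[0,2K]}(\Lambda)$, which is finite dimensional. On that range, $V_0(s)=\Pi V(s)\Pi$ has uniformly bounded derivatives, and $V_0'\leq-c$ by \eqref{mono}. Extend $V_0$ to a $C^{1,1}$ function on $\R$, affine on each side of $J$. As $U_0$ is supported in $J$, we have on all of $\R$
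$$(h^2D_s^2+V_0)U_0=h\,\Pi\PP U_0.$$
Let $s_I$ be the center of $I$, and put
$$s=s_I+\ell x,\qquad\e=h\ell^{-3/2},\qquad W(x)=\ell^{-1}V_0(s).$$
The equation becomes $(\e^2D_x^2+W)U_0=\e\,\ell^{1/2}\Pi\PP U_0$. Moreover $W'=V_0'$ and $W''=\ell V_0''$, so Lemma \ref{ode} applies with uniform constants. Returning to the variable $s$ gives the assertion.
\end{proof}

\subsection{Estimates near the pole}

For spectral clusters on compact manifolds, the next bound is due to Sogge \cite{Sogge}. We prove the form that we need with a Morawetz multiplier, in the manner of \cite{PV}.

\begin{lem}\label{ball}
If $h\leq\tau\leq R$ and $h\leq\rho\leq R_1$, then
$$\int_{B_\rho}\big(|u|^2+|h\nabla u|^2\big)\,dV\lesssim\frac\rho\tau\,\|\jp{Q_\tau}u\|^2.$$
\end{lem}

\begin{proof}
Normalize $\|\jp{Q_\tau}u\|=1$ and put $F=(L-\lambda^2)u$, so that $\|F\|\leq(\tau h)^{-1}$. Denote the left side by $e(\rho)$. By \eqref{ell1}, $e(R_1)\lesssim1$.

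Let $K$ be a large constant, to be chosen. If $Kh>\tau/4$, the assertion is trivial. Otherwise put $m=\sup\{e(\rho)/\rho:Kh\leq\rho\leq R_1\}$. Since $e$ is increasing, it is enough to show that $m\lesssim1/\tau$.

Let $Kh\leq\rho\leq\tau/4$. Take a smooth real $\zeta$ equal to $1$ on $[0,\frac12]$ and vanishing on $[1,\infty)$, and put $a=\zeta(r/\tau)(r^2+\rho^2)^{1/2}$. Integration by parts gives
$$\operatorname{Re}\int F\,\overline{(2\nabla a\cdot\nabla u+u\Delta_Ma)}=2\int\Hess a(\nabla u,\nabla\bar u)-\frac12\int|u|^2\Delta_M^2a.$$
We have $|\nabla^na|\lesssim(r+\rho)^{1-n}$, so the left side is $O(h^{-2}\tau^{-1})$. By \eqref{convex}, $\Hess a$ is nonnegative on $B_{\tau/2}$ and is $\gtrsim\rho^{-1}$ on $B_{2\rho}$. Elsewhere it is $O(\tau^{-1})$. Summing over dyadic annuli, we get
$$\frac1\rho\int_{B_{2\rho}}|h\nabla u|^2\lesssim\frac1\tau+h^2\int_{B_\tau}\frac{|u|^2}{(r+\rho)^3}\lesssim\frac1\tau+K^{-2}m.$$
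Next, with $\psi=\zeta(r/2\rho)$,
$$\int\psi^2|u|^2=\int\psi^2|h\nabla u|^2-\frac{h^2}2\int|u|^2\Delta_M(\psi^2)-h^2\operatorname{Re}\int\psi^2F\bar u.$$
The last two terms are $O(K^{-2}\rho m)$ and $O(h/\tau)$. Therefore $e(\rho)/\rho\leq C/\tau+CK^{-2}m$, with $C$ independent of $K$. The same bound is clear for $\rho\geq\tau/4$. Take the supremum over $\rho$ and choose $K^2\geq2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cluster}]
Normalize $\|\jp{Q_\tau}^{d+1}u\|=1$. Suppose first that $\rho\geq h$. Let $\chi\in C_c^\infty(\Omega_\rho^3)$ be equal to $1$ on $\Omega_\rho^2$, with $|\nabla^n\chi|\lesssim\rho^{-n}$. Undoing the scaling in \eqref{quarter}, we have
$$\int_{\{r\in E\}}|u|^2\,dV\lesssim(|E|/\rho)^{1/2}\big(\|\chi u\|^2+\|Q_\rho(\chi u)\|^2\big).$$
Now $Q_\rho(\chi u)=(\rho/\tau)\chi Q_\tau u+[Q_\rho,\chi]u$. The last term is supported in $B_{\kappa^3\rho}$, and it is pointwise $\lesssim|u|+|h\nabla u|$. By Lemma \ref{ball}, the expression in parentheses is $\lesssim\rho/\tau$, as required.

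Suppose finally that $\rho<h$. Apply Lemma \ref{ball}, with radius $\kappa h$, to the functions $(h^2L)^nu$ with $n\leq d$. By \eqref{ell2}, $\sup_{B_h}|u|^2\lesssim h^{1-d}/\tau$. Hence
$$\int_{\{r\in E\}}|u|^2\,dV\lesssim|E|\rho^{d-1}h^{1-d}\tau^{-1}\leq\frac{|E|}\rho\cdot\frac\rho\tau,$$
and the theorem follows because $|E|\leq\rho$.
\end{proof}

\end{document}
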